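\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{df}{Definition}[section]
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{lm}[df]{Lemma}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\dn}{\partial_{\nu}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{\bf Global Solvability of the Zakharov--Kuznetsov Equation in an Arbitrary Bounded Lipschitz Domain of the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-dimensional Zakharov--Kuznetsov equation in a bounded domain. The equation needs two boundary conditions on one part of the boundary and one on the rest, and its well-posedness has been known in product domains such as rectangles and strips. We prove global well-posedness for large $L^2$ data in every bounded Lipschitz domain. The main step is a Green formula for weak solutions, obtained by splitting off a harmonic part. We also prove local exact controllability and decay outside a discrete set of critical drift coefficients, and show that for a disk this set is given by the zeros of Bessel functions.
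\end{abstract}

\section{Introduction}

This paper is concerned with the initial-boundary value problem
\begin{equation}
\left\{
\begin{array}{ll}
u_t+\Delta u_x+bu_x+uu_x=f, & (x,y)\in\Omega,\ t>0,\\
u=u_0, & (x,y)\in\Omega,\ t=0,\\
u=0, & (x,y)\in\Gamma,\ t>0,\\
\dn u=g, & (x,y)\in\Gamma_+,\ t>0.
\end{array}\right.
\label{zk}
\end{equation}
Here, $\Omega\subset\R^2$ is a bounded Lipschitz domain with boundary $\Gamma$ and outer unit normal $\nu=(\nu_1,\nu_2)$, $b$ is a real constant, $u_0$, $f$, and $g$ are given, and
\[
\Gamma_\pm=\{z\in\Gamma;\ \pm\nu_1(z)>0\}.
\]
We prove that (\ref{zk}) is globally well-posed for $u_0\in L^2(\Omega)$ of any size (Theorem \ref{main1}). Nothing more is assumed about $\Omega$. It may have holes and corners, and the sets $\Gamma_\pm$, which are only measurable, may alternate infinitely often. We then prove that small solutions can be controlled exactly through $g$, and decay exponentially when $f=0$ and $g=0$, unless $b$ belongs to a discrete set $\cC(\Omega)$ (Theorem \ref{main2}). For a disk of radius $R$, we show that $b\in\cC(\Omega)$ if and only if $bR^2$ is the square of a positive zero of a Bessel function $J_m$ with $m\geq1$ (Theorem \ref{main3}).

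The equation was introduced by Zakharov and Kuznetsov \cite{ZK} as a model of ion-acoustic waves in a plasma magnetized in the $x$ direction. It is one of the standard multidimensional versions of the KdV equation. For the Cauchy problem in $\R^2$, global well-posedness was proved by Faminskii \cite{F95} in $H^1$ and by Kinoshita \cite{Ki} in $L^2$. Saut and Temam \cite{ST} treated a strip, and Faminskii \cite{Fh} and Avelino and Doronin \cite{AD} a half-strip. The results closest to ours concern the rectangle. There, Saut, Temam, and Wang \cite{STW} proved the global existence and uniqueness of weak solutions. Doronin and Larkin \cite{DL} constructed regular solutions and found the critical rectangles, which correspond to the critical lengths discovered by Rosier \cite{Ro} for the KdV equation. Faminskii \cite{Fr} proved global well-posedness with nonhomogeneous boundary data, and local exact controllability for noncritical rectangles. All these domains are products of intervals. We know of no earlier well-posedness result in a bounded plane domain with a curved boundary, even for a disk. Stationary problems for $\partial_x\Delta$ have been studied in classical function spaces under the name of equations of composite type; see Davis \cite{Da}, Zikirov \cite{Zi}, and their references.

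The boundary conditions in (\ref{zk}) come from the identity
\begin{equation}
\ddt\int_\Omega u^2\dd x{\rm d}y=\int_\Gamma\nu_1(\dn u)^2\dd\sigma+2\int_\Omega fu\dd x{\rm d}y,
\label{formal}
\end{equation}
which holds for smooth solutions vanishing on $\Gamma$. The difficulty is to justify it for the solutions that one can construct. In a rectangle, an expansion in the eigenfunctions of $\partial_y^2$ reduces the linear problem to a family of linear KdV equations. No such reduction is available in a curved domain. Moreover, the number of boundary conditions jumps at characteristic points, which every smooth bounded domain has, and the usual tangential smoothing does not preserve the boundary conditions there. The same difficulty is familiar for hyperbolic systems whose boundary matrix changes rank; see Rauch \cite{Ra}.

We avoid smoothing in space altogether. We split the solution as $u=h+v$, where $h$ is harmonic up to a smooth function and is chosen so that $h_x=u_x$ on $\Gamma$. Then $v_x\in H^1_0(\Omega)$, so the terms containing $v$ can be integrated along horizontal lines, while those containing $h$ are evaluated by the Rellich identity. The sum of the two boundary integrals is exactly the one in (\ref{formal}). The construction of $h$ uses conjugate harmonic functions, and our results are limited to the plane. Once the Green formula is available, we treat the nonlinear problem with the smoothing effect of Kato \cite{Ka} and the control problem with the compactness-uniqueness argument of Rosier \cite{Ro}.

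The paper is organized in the following way. Section 2 introduces the function spaces. In section 3, we give a meaning to the boundary conditions and prove the Green formula. Section 4 deals with the linear problem, and in section 5 we solve (\ref{zk}) and state the main theorem. In section 6, we study the critical values of $b$, and in section 7 we compute them for a disk.

\section{Function Spaces}

Functions are real-valued, except for the eigenfunctions and exponentials in sections 6 and 7. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. We set $V=H^1_0(\Omega)$, with norm $\|\nabla\cdot\|$, and write $\langle\cdot,\cdot\rangle$ for its pairing with $V'=H^{-1}(\Omega)$. We put $Q_T=\Omega\times(0,T)$. Arc length on $\Gamma$ is denoted by $\sigma$, and $\partial_\tau=\nu_1\partial_y-\nu_2\partial_x$. Normal derivatives will be measured in
\[
B=L^2(\Gamma,|\nu_1|{\rm d}\sigma)=B_+\oplus B_-,\qquad B_\pm=L^2(\Gamma_\pm,|\nu_1|{\rm d}\sigma),
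\]
on which we use the bounded indefinite form
\[
[\kappa,\kappa']=\int_\Gamma\nu_1\kappa\kappa'\dd\sigma .
\]
We recall Peetre's lemma: if $A$ is a bounded operator between Banach spaces and $\|v\|\leq C(\|Av\|+\|Kv\|)$ with a compact operator $K$, then $A$ has closed range and a finite-dimensional kernel.

Let $\cN$ be the completion of $C^\infty(\overline\Omega)$ in the norm
\[
\|h\|_{\cN}^2=\|h\|_{H^1(\Omega)}^2+\|\Delta h\|^2+\|\nabla h\|_{L^2(\Gamma)}^2 .
\]
By the divergence theorem and density, $h\in\cN$ and $\chi\in H^1(\Omega)$ satisfy
\begin{align}
\int_\Gamma\chi\,\dn h\dd\sigma&=(\nabla h,\nabla\chi)+(\Delta h,\chi),\label{gn}\\
\int_\Gamma\chi\,\partial_\tau h\dd\sigma&=(h_y,\chi_x)-(h_x,\chi_y).\label{gt}
\end{align}
Thus the boundary values of $\nabla h$ are determined by the function $h$, and $H^2(\Omega)\subset\cN\subset H^1(\Omega)$. The second inclusion is compact. Indeed, a bounded sequence in $\cN$ has a subsequence converging in $L^2(\Omega)$ and in $L^2(\Gamma)$, and we can apply (\ref{gn}) with $\chi=h$ to differences. We note that the right-hand side of (\ref{gt}) vanishes if $h$ is replaced by any element of $V$.

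Let $\beta=(\beta_1,\beta_2)$ be a smooth vector field, and put $A_1=h_x^2-h_y^2$ and $A_2=2h_xh_y$. For smooth $h$ we have $\partial_xA_1+\partial_yA_2=2h_x\Delta h$ and $\partial_yA_1-\partial_xA_2=-2h_y\Delta h$. Hence every $h\in\cN$ satisfies the Rellich identity
\begin{equation}
\begin{aligned}
&\int_\Gamma\big\{(\beta\cdot\nu)A_1+(\beta_1\nu_2-\beta_2\nu_1)A_2\big\}\dd\sigma\\
&\qquad=2(\Delta h,\beta_1h_x-\beta_2h_y)
+\int_\Omega\big\{({\rm div}\,\beta)A_1+(\partial_y\beta_1-\partial_x\beta_2)A_2\big\}\dd x{\rm d}y .
\end{aligned}
\label{rel}
\end{equation}

Our test functions will be taken from
\[
E=\{\varphi\in V;\ \Delta\varphi\in L^2(\Omega)\},\qquad\|\varphi\|_E=\|\Delta\varphi\| .
\]
This space need not be contained in $H^2(\Omega)$. In place of $H^2$ regularity we use the following theorem of Jerison and Kenig \cite{JK} and Verchota \cite{Ve}.

\begin{Th}\label{jk}
Let $U\subset\R^2$ be a bounded simply connected Lipschitz domain, and let $h\in H^1(U)$ be harmonic with trace in $H^1(\partial U)$. Then the nontangential maximal function of $\nabla h$ belongs to $L^2(\partial U)$, and $\nabla h$ has nontangential limits almost everywhere.
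\end{Th}

\begin{lm}\label{EN}
$E$ is continuously embedded in $\cN$, and $\nabla\varphi=\nu\,\dn\varphi$ on $\Gamma$ for $\varphi\in E$.
\end{lm}

\begin{pf}
Multiplication by a smooth function preserves $E$. By a partition of unity and interior regularity, we may assume that $\varphi$ is supported in a compact subset of an open rectangle $\Pi$, possibly rotated, such that $U=\Omega\cap\Pi$ is the part of $\Pi$ above a Lipschitz graph. Let $e$ be the upward unit vector of $\Pi$. For small $\varepsilon>0$, put $\varphi_\varepsilon=\varphi(\cdot+\varepsilon e)$ in $U$ and $\varphi_\varepsilon=0$ in $\Omega\setminus U$. Then $\varphi_\varepsilon\in H^2(\Omega)$ by interior regularity, $\varphi_\varepsilon\to\varphi$ in $H^1(\Omega)$, and $\Delta\varphi_\varepsilon\to\Delta\varphi$ in $L^2(\Omega)$.

Let $P\in H^2_{\rm loc}(\R^2)$ be the logarithmic potential satisfying $\Delta P=1_U\Delta\varphi$. The function $\varphi-P$ is harmonic in $U$, and its trace $-P$ belongs to $H^1(\partial U)$. We apply Theorem \ref{jk} and dominated convergence to $\varphi-P$, and the trace theorem to $\nabla P$. It follows that $\nabla\varphi_\varepsilon$ converges in $L^2(\Gamma)$, so $\varphi\in\cN$. The embedding is continuous by the closed graph theorem, and $\partial_\tau\varphi=0$ by (\ref{gt}).
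\end{pf}

\section{Boundary Conditions}

A solution of (\ref{zk}) will have only one spatial derivative in $L^2$, so the trace theorem does not define $\dn u$. We define it through the relation $u_x=\nu_1\dn u$ on $\Gamma$, using the fact that the equation controls the Laplacian of $u_x$.

\subsection{Definition of the Normal Derivative}

\begin{df}\label{bv}
Let $w\in L^2(\Omega)$ and $p\in L^2(\Gamma)$. We say that $w$ has the boundary value $p$ if $\Delta w\in V'$ and
\begin{equation}
(w,\Delta\varphi)=\langle\Delta w,\varphi\rangle+\int_\Gamma p\,\dn\varphi\dd\sigma\qquad\mbox{for all }\varphi\in E.
\label{tr}
\end{equation}
We denote by $\cD$ the vector space of pairs $(u,\kappa)\in V\times B$ such that $u_x$ has the boundary value $\nu_1\kappa$.
\end{df}

\begin{lm}\label{rules}
{\rm (i)} Every $w\in H^1(\Omega)$ has its trace as boundary value.

{\rm (ii)} If $w$ has the boundary value $0$, then $w\in V$.

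{\rm (iii)} If $h\in\cN$, then $h_x$ has the boundary value $h_x|_\Gamma$. In particular, $(\varphi,\dn\varphi)\in\cD$ for $\varphi\in E$.

{\rm (iv)} If $(u,\kappa)\in\cD$ and $\psi\in C^\infty(\overline\Omega)$, then $(\psi u,\psi\kappa)\in\cD$.
\end{lm}

\begin{pf}
Statement (i) is (\ref{gn}) with $h=\varphi$ and $\chi=w$. For (ii), take $w_0\in V$ with $\Delta w_0=\Delta w$. By (i), $w-w_0$ is orthogonal to $\Delta E=L^2(\Omega)$. Statement (iii) follows from (i) by density, because $h\mapsto\Delta h_x$ is continuous from $\cN$ to $V'$. For (iv), we replace $\varphi$ by $\psi\varphi$ in (\ref{tr}). Since $\dn(\psi\varphi)=\psi\dn\varphi$ and
\[
\Delta(\psi w)=\psi\Delta w+2\,{\rm div}(w\nabla\psi)-w\Delta\psi,
\]
we find that $\psi w$ has the boundary value $\psi p$. We apply this to $w=u_x$, and apply (i) to $\psi_xu\in V$.
\end{pf}

\subsection{Harmonic Lifting and Integration along Horizontal Lines}

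The next lemma is a form of the M. Riesz theorem on conjugate functions, which is classical for Lipschitz domains; see Kenig \cite{Ke}. We include a proof that covers multiply connected domains.

\begin{lm}\label{lift}
For every $p\in L^2(\Gamma)$ there exists $h\in\cN$ with $h_x=p$ on $\Gamma$.
\end{lm}

\begin{pf}
Using a partition of unity, we choose a smooth $\beta$ with $\beta\cdot\nu\geq1$ almost everywhere on $\Gamma$. If $h\in\cN$ is harmonic, (\ref{rel}) gives
\[
\int_\Gamma h_y^2\dd\sigma\leq C\int_\Gamma(h_x^2+|h_xh_y|)\dd\sigma+C\|\nabla h\|^2,
\]
and therefore $\|h\|_\cN\leq C(\|h_x\|_{L^2(\Gamma)}+\|h\|_{H^1(\Omega)})$. By Peetre's lemma,
\[
\mathcal R=\{h_x|_\Gamma;\ h\in\cN,\ \Delta h=0\}
\]
is closed in $L^2(\Gamma)$.

Let $\mathcal S$ be the dense subspace of $L^2(\Gamma)$ formed by the restrictions of functions in $C^\infty(\R^2)$. Let $m$ be the number of holes of $\Omega$, which is finite. For $p\in\mathcal S$, let $P\in H^1(\Omega)$ be its harmonic extension. If the $m$ periods of the closed form $P_y{\rm d}x-P_x{\rm d}y$ vanish, there is a function $P^*$ with $\nabla P^*=(P_y,-P_x)$. It belongs to $H^1(\Omega)$ because $\Omega$ is a bounded Lipschitz domain. The form $P{\rm d}x+P^*{\rm d}y$ is again closed, and its periods do not depend on the additive constant in $P^*$. If they also vanish, there is $h$ with $\nabla h=(P,P^*)$. This $h$ is harmonic and belongs to $H^2(\Omega)$, so $p\in\mathcal R$.

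Thus $\mathcal S\cap\mathcal R$ has codimension at most $2m$ in $\mathcal S$. The space $\mathcal R+\mathcal S$ is then the sum of $\mathcal R$ and a finite-dimensional space. It is closed and dense, so it equals $L^2(\Gamma)$. Finally, an element of $\mathcal S$ is $h_x|_\Gamma$ for a smooth $h$, obtained by integration in $x$.
\end{pf}

\begin{lm}\label{slice}
Suppose that $q,q_x\in L^2(\Omega)$ and $q^*\in B$ satisfy
\begin{equation}
(q_x,\chi)+(q,\chi_x)=[q^*,\chi]\qquad\mbox{for all }\chi\in C^\infty(\R^2).
\label{sl}
\end{equation}
Then $2(q_x,q)=[q^*,q^*]$.
\end{lm}

\begin{pf}
Let $\Omega^y$ and $\Gamma^y$ be the sections of $\Omega$ and $\Gamma$ at height $y$. For Borel functions $F\geq0$, the area formula reads
\begin{equation}
\int_\Gamma F|\nu_1|\dd\sigma=\int_\R\sum_{x\in\Gamma^y}F(x,y)\dd y .
\label{area}
\end{equation}
We apply it to $F=1$, and to the indicator of the set where either $\Gamma$ has no tangent or $\nu_1=0$. It follows that almost every horizontal line meets $\Gamma$ at finitely many points and crosses it transversally at each of them. For such $y$, the set $\Omega^y$ is a finite union of intervals with disjoint closures. Their left endpoints lie in $\Gamma_-$ and their right endpoints in $\Gamma_+$. Also, $q(\cdot,y)\in H^1(\Omega^y)$ for almost every $y$, so it has values at these endpoints.

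We take $\chi=x^k\zeta(y)$ in (\ref{sl}), with $\zeta$ arbitrary. By (\ref{area}), for almost every $y$,
\[
\sum_{x\in\Gamma^y}({\rm sgn}\,\nu_1)(q-q^*)(x,y)\,x^k=0,\qquad k=0,1,2,\dots
\]
Hence $q=q^*$ at all the endpoints. We now integrate $\partial_x(q^2)$ over $\Omega^y$, integrate in $y$, and use (\ref{area}) once more.
\end{pf}

\subsection{The Green Formula}

\begin{pr}\label{green}
Every $(u,\kappa)\in\cD$ satisfies $2\langle\Delta u_x,u\rangle=-[\kappa,\kappa]$.
\end{pr}

\begin{pf}
By Lemma \ref{lift}, there is $h\in\cN$ with $h_x=\nu_1\kappa$ on $\Gamma$. We set
\[
v=u-h,\qquad w=v_x,\qquad q=v_y .
\]
By Lemma \ref{rules} (iii), $w$ has the boundary value $0$, so $w\in V$ by Lemma \ref{rules} (ii). In particular $q_x=w_y\in L^2(\Omega)$. Using $(\nabla w,\nabla h)=-(w,\Delta h)$ and $(w_x,w)=0$, we have
\begin{equation}
\begin{aligned}
\langle\Delta u_x,u\rangle&=-(\nabla w,\nabla v+\nabla h)-(\Delta h,w+h_x)\\
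&=-(q_x,q)-(\Delta h,h_x).
\end{aligned}
\label{split}
\end{equation}

We identify the boundary values of $q$. Let $\chi$ be smooth. Since $w\in V$, we have $(q_x,\chi)=-(v_x,\chi_y)$. Since $u\in V$, (\ref{gt}) gives
\[
\begin{aligned}
(q_x,\chi)+(q,\chi_x)&=(v_y,\chi_x)-(v_x,\chi_y)\\
&=\int_\Gamma(\nu_2h_x-\nu_1h_y)\chi\dd\sigma=[\nu_2\kappa-h_y,\chi].
\end{aligned}
\]
Therefore, by Lemma \ref{slice},
\[
2(q_x,q)=\int_\Gamma\nu_1(\nu_2\kappa-h_y)^2\dd\sigma .
\]
On the other hand, (\ref{rel}) with $\beta=(1,0)$ and $h_x|_\Gamma=\nu_1\kappa$ gives
\[
2(\Delta h,h_x)=\int_\Gamma\nu_1\big(\nu_1^2\kappa^2-h_y^2+2\nu_2\kappa h_y\big)\dd\sigma .
\]
The two integrands add up to $\nu_1\kappa^2$, and the assertion follows from (\ref{split}).
\end{pf}

By polarization, any $(u,\kappa),(u',\kappa')\in\cD$ satisfy
\begin{equation}
\langle\Delta u_x,u'\rangle+\langle\Delta u'_x,u\rangle=-[\kappa,\kappa'].
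\label{pol}
\end{equation}
We apply this to $(u',\kappa')=(\psi u,\psi\kappa)$. If $u=0$, we get $[\kappa,\psi\kappa]=0$ for all smooth $\psi$, and hence $\kappa=0$ in $B$. So $\kappa$ is determined by $u$, and from now on we write $\kappa=\dn u$. By Lemma \ref{rules} (iii), this agrees with the usual normal derivative when $u\in E$.

Next, let $\psi$ be an affine function of $x$ with slope $\psi'$. Then $\Delta(\psi u)_x=\psi\Delta u_x+\psi'(3u_{xx}+u_{yy})$, and (\ref{pol}) becomes
\begin{equation}
2\langle\Delta u_x,\psi u\rangle=\psi'a(u)-[\psi\dn u,\dn u],\qquad a(u):=3\|u_x\|^2+\|u_y\|^2 .
\label{wg}
\end{equation}
We will use the weights $\psi=1$ and $\psi=\psi_0:=x-x_0$, where $x_0$ is fixed so that $\psi_0\geq1$ in $\Omega$.

\section{Construction and Estimate of Solutions to the Linear Problem}

In this section we solve
\begin{equation}
\left\{
\begin{array}{ll}
Lu:=u_t+\Delta u_x=F, & (x,y)\in\Omega,\ t>0,\\
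u=u_0, & (x,y)\in\Omega,\ t=0,\\
u=0, & (x,y)\in\Gamma,\ t>0,\\
\dn u=g, & (x,y)\in\Gamma_+,\ t>0.
\end{array}\right.
\label{lin}
\end{equation}

\begin{df}\label{X}
$X_T$ is the space of functions $u\in L^2(0,T;V)$ for which there exist $F\in L^2(0,T;V')$ and $\kappa\in L^2(0,T;B)$ such that, for all $\varphi\in E$,
\begin{equation}
\ddt(u,\varphi)+(u_x,\Delta\varphi)=\langle F,\varphi\rangle+[\kappa,\dn\varphi]
\label{weak}
\end{equation}
in the sense of distributions on $(0,T)$.
\end{df}

Taking $\varphi\in C_0^\infty(\Omega)$, we see that $F=Lu$ in the sense of distributions.

\subsection{Estimate of the Solution}

\begin{lm}\label{energy}
Let $u\in X_T$. Then $u\in C([0,T];L^2(\Omega))$, and $\kappa$ is determined by $u$. Writing $\kappa=\dn u$, we have, for affine $\psi=\psi(x)$,
\begin{equation}
\ddt(\psi u,u)+\psi'a(u)=[\psi\dn u,\dn u]+2\langle Lu,\psi u\rangle,
\label{en}
\end{equation}
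where $(\psi u,u)$ is absolutely continuous on $[0,T]$.
\end{lm}

\begin{pf}
Take $\rho\in C_0^\infty(0,1)$ with integral one. For $0<\delta<T/3$ and $0\leq t\leq2T/3$, put $u^\delta(t)=\int\rho(s)u(t+\delta s)\dd s$, and define $F^\delta$ and $\kappa^\delta$ in the same way. By (\ref{weak}),
\[
(u^\delta(t),\kappa^\delta(t))\in\cD,\qquad\Delta u^\delta_x=F^\delta-u^\delta_t .
\]
Thus $\kappa^\delta$, and hence $\kappa$, is determined by $u$. By (\ref{wg}), the identity (\ref{en}) holds for $u^\delta$ and for $u^\delta-u^{\delta'}$. The latter, with $\psi=1$, shows that $\|u^\delta-u^{\delta'}\|^2\to0$ in $W^{1,1}(0,2T/3)$, and so uniformly, as $\delta,\delta'\to0$. This gives the continuity of $u$ and allows us to pass to the limit in the integrated form of (\ref{en}). On $[T/3,T]$ we argue in the same way with $\delta<0$.
\end{pf}

If $u\in L^2(0,T;E)$ and $Lu\in L^2(0,T;V')$, then Lemma \ref{rules} (iii) shows that $u\in X_T$ and that $\dn u$ is the usual normal derivative. Thus our interpretation of the boundary conditions agrees with the classical one for regular functions.

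For $u\in X_T$ we set
\[
\tn{u}_T^2=\sup_{0\leq t\leq T}\|u(t)\|^2+\int_0^T\big(\|\nabla u\|^2+\|\dn u\|_B^2\big)\dd t .
\]
If $u$ solves (\ref{lin}), then (\ref{en}) with $\psi=\psi_0$ and the Poincar\'e inequality give
\[
\ddt(\psi_0u,u)+\|\nabla u\|^2+\|\dn u\|_{B_-}^2\leq C\|g\|_{B_+}^2+C\|F\|_{V'}\|\nabla u\| .
\]
Hence, with $C$ depending only on $\Omega$,
\begin{equation}
\tn{u}_T\leq C\big(\|u_0\|+\|F\|_{L^2(0,T;V')}+\|g\|_{L^2(0,T;B_+)}\big).
\label{le}
\end{equation}
In particular, (\ref{lin}) has at most one solution in $X_T$.

\subsection{Construction of the Solution}

We use a Galerkin method in which the condition on $\Gamma_+$ enters through the boundary term, as in upwind schemes. Let $E_n$ be the span of the first $n$ Dirichlet eigenfunctions of the Laplacian. The union of these spaces is dense in $E$. We define $u_n\in H^1(0,T;E_n)$ by the linear ordinary differential equations
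\begin{equation}
(\partial_tu_n,\psi_0\varphi)+(\partial_xu_n,\Delta(\psi_0\varphi))=\langle F,\psi_0\varphi\rangle+[\kappa_n,\psi_0\dn\varphi],\qquad\varphi\in E_n .
\label{gal}
\end{equation}
Here $\kappa_n=g$ on $\Gamma_+$, $\kappa_n=\dn u_n$ on $\Gamma_-$, and $u_n(0)$ is the $L^2$ projection of $u_0$. By (\ref{tr}) and (\ref{wg}),
\[
2(\partial_xu_n,\Delta(\psi_0u_n))=a(u_n)+[\psi_0\dn u_n,\dn u_n].
\]
So the choice $\varphi=u_n$ yields
\[
\begin{aligned}
&\ddt(\psi_0u_n,u_n)+a(u_n)+\int_\Gamma\psi_0|\nu_1|(\dn u_n)^2\dd\sigma\\
&\qquad=2\langle F,\psi_0u_n\rangle+2\int_{\Gamma_+}\psi_0\nu_1g\,\dn u_n\dd\sigma .
\end{aligned}
\]
It follows that $u_n$ is bounded in $L^2(0,T;V)$ and $\kappa_n$ in $L^2(0,T;B)$. Let $u$ and $\kappa$ be their weak limits along a subsequence. Then $\kappa=g$ on $\Gamma_+$.

We multiply (\ref{gal}) by $\zeta\in C^1([0,T])$ with $\zeta(T)=0$, integrate by parts in $t$, and let $n\to\infty$. By Lemma \ref{EN}, the resulting identity extends by continuity to all $\varphi\in E$. Since $\psi_0E=E$, we obtain (\ref{weak}) and $u(0)=u_0$. We have proved the following.

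\begin{pr}\label{linear}
For any $T>0$, $u_0\in L^2(\Omega)$, $F\in L^2(0,T;V')$, and $g\in L^2(0,T;B_+)$, the problem {\rm (\ref{lin})} has a unique solution $u\in X_T$. It satisfies {\rm (\ref{le})}.
\end{pr}

\section{Solving the Zakharov--Kuznetsov Equation}

Fix $T>0$ and $M>0$, and suppose that
\[
\|u_0\|+\|f\|_{L^2(0,T;V')}+\|g\|_{L^2(0,T;B_+)}\leq M .
\]

\begin{df}\label{sol}
A solution of {\rm (\ref{zk})} on $[0,T]$ is a function $u\in X_T$ such that $Lu=f-(bu+\frac12u^2)_x$, $u(0)=u_0$, and $\dn u=g$ on $\Gamma_+$.
\end{df}

By Ladyzhenskaya's inequality $\|v\|_{L^4(\Omega)}^4\leq2\|v\|^2\|\nabla v\|^2$ for $v\in V$, we have
\begin{equation}
\|u\|_{L^4(Q_T)}\leq2^{1/4}\tn{u}_T .
\label{l4}
\end{equation}
The same inequality shows that $(u^2)_x\in L^2(0,T;V')$ for every $u\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;V)$. So Definition \ref{sol} covers all functions of this class that satisfy the weak formulation (\ref{weak}) of the problem.

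We first construct a local solution. For $0<t_0\leq T$ and $v\in L^4(Q_{t_0})$, let $\Phi(v)$ be the solution of (\ref{lin}) with $F=f-(bv+\frac12v^2)_x$. Writing $|\cdot|_4$ for the norm of $L^4(Q_{t_0})$, we get from (\ref{le}) and (\ref{l4})
\[
|\Phi(v)-\Phi(\tilde v)|_4\leq C_1\big(|b|t_0^{1/4}+|v|_4+|\tilde v|_4\big)|v-\tilde v|_4,
\]
where $C_1$ depends only on $\Omega$. Put $r=1/(8C_1)$, and take $t_0$ so small that $C_1|b|t_0^{1/4}\leq1/4$ and $|\Phi(0)|_4\leq r/2$. Then $\Phi$ is a contraction of the ball $|v|_4\leq r$, and its fixed point is a solution on $[0,t_0]$.

Next we compare two solutions $u$ and $\tilde u$, the second having the data $\tilde u_0,\tilde f,\tilde g$. The difference $v=u-\tilde u$ satisfies $Lv=f-\tilde f-(cv)_x$ with $c=b+\frac12(u+\tilde u)$, and
\[
2|\langle(cv)_x,\psi_0v\rangle|\leq C\|c\|_{L^4(\Omega)}\|v\|^{1/2}\|\nabla v\|^{3/2}
\leq\tfrac14\|\nabla v\|^2+C\|c\|_{L^4(\Omega)}^4\|v\|^2 .
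\]
We apply (\ref{en}) to $v$ with $\psi=\psi_0$. On any common interval of existence $[0,t]$, Gronwall's inequality gives
\begin{equation}
\begin{aligned}
\tn{u-\tilde u}_t\leq{}&C\exp\big(C\|c\|_{L^4(Q_t)}^4\big)\\
&\times\big(\|u_0-\tilde u_0\|+\|f-\tilde f\|_{L^2(0,t;V')}+\|g-\tilde g\|_{L^2(0,t;B_+)}\big).
\end{aligned}
\label{lip}
\end{equation}
This proves uniqueness.

We now derive a global bound. In the rest of this section, $C$ depends only on $\Omega$, $b$, $T$, and $M$. For $u\in V$ and affine $\psi(x)$, integration by parts gives
\[
-2\langle(bu+\tfrac12u^2)_x,\psi u\rangle=\psi'\int_\Omega\big(bu^2+\tfrac23u^3\big)\dd x{\rm d}y .
\]
Thus (\ref{en}) with $\psi=1$ becomes
\begin{equation}
\|u(t)\|^2+\int_0^t\|\dn u\|_{B_-}^2\dd s=\|u_0\|^2+\int_0^t\big(\|g\|_{B_+}^2+2\langle f,u\rangle\big)\dd s .
\label{mass}
\end{equation}
Put $I(t)=\int_0^t\|\nabla u\|^2\dd s$. The right-hand side of (\ref{mass}) is at most $C(1+I(t)^{1/2})$. We next use (\ref{en}) with $\psi=\psi_0$, together with $\int_\Omega|u|^3\dd x{\rm d}y\leq\sqrt2\,\|u\|^2\|\nabla u\|$. This gives
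\[
I(t)\leq C+C\int_0^t\|u\|^4\dd s\leq C+C\int_0^tI(s)\dd s .
\]
By Gronwall's inequality and (\ref{mass}), we have $\tn{u}_t\leq C$ as long as the solution exists.

Let $T^*\leq T$ be the supremum of the times up to which the solution exists. The bound just obtained shows that $u$, $Lu$, and $\dn u$ are square integrable on $(0,T^*)$ with values in $V$, $V'$, and $B$, respectively. So $u\in X_{T^*}$, and $u$ is continuous in $L^2(\Omega)$ up to $T^*$. If $T^*<T$, we could restart the local construction from $u(T^*)$, and the two pieces together would satisfy (\ref{weak}). Hence $T^*=T$. Inserting the global bound in (\ref{lip}) completes the proof of the main theorem.

\begin{Th}\label{main1}
Let $\Omega\subset\R^2$ be any bounded Lipschitz domain, $b\in\R$, and $T>0$. For all $u_0\in L^2(\Omega)$, $f\in L^2(0,T;H^{-1}(\Omega))$, and $g\in L^2(0,T;B_+)$, the problem {\rm (\ref{zk})} has a unique solution in the sense of Definition {\rm \ref{sol}}. It satisfies
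\[
u\in C([0,T];L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega)),\qquad\dn u\in L^2(0,T;B),
\]
and the identity {\rm (\ref{mass})}. The map $(u_0,f,g)\mapsto(u,\dn u)$ is Lipschitz continuous from bounded sets of data into these spaces.
\end{Th}

The theorem shows that $\Gamma_+$ is exactly the set on which a second condition has to be imposed. Different $g$ give different solutions, so uniqueness is lost if the condition is dropped on a part of $\Gamma_+$ of positive length. No further data can be prescribed freely elsewhere, since the solution is already unique. We also note that the proof applies without change if the term $uu_x$ is omitted. We call that problem the linearized problem.

\section{The Critical Values of $b$}

From now on $f=0$. By (\ref{mass}), a solution with $g=0$ loses mass only through $\Gamma_-$. We look for solutions of the linearized problem that lose none.

\begin{df}
$\cC(\Omega)$ is the set of $b\in\R$ for which there exist $\lambda\in\R$ and a complex-valued $\phi\neq0$ such that
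\begin{equation}
\Delta\phi_x+b\phi_x={\rm i}\lambda\phi,\qquad\phi\in V,\quad\phi_x\in V .
\label{ev}
\end{equation}
\end{df}

By Lemma \ref{rules} (i) and (ii), the last condition means that $\dn\phi=0$ in $B$.

\subsection{Discreteness of $\cC(\Omega)$}

\begin{pr}\label{disc}
$\cC(\Omega)$ is contained in $(0,\infty)$ and meets each bounded interval in a finite set.
\end{pr}

\begin{pf}
In this proof, $(\cdot,\cdot)$ is the Hermitian inner product and $D=-{\rm i}\partial_x$. Then (\ref{ev}) reads $\Delta D\phi=\lambda\phi-bD\phi$. Applying (\ref{wg}) with $\psi=x$ to the real and imaginary parts of $\phi$, we get
\begin{equation}
a(\phi)=2\,{\rm Re}\,({\rm i}\lambda\phi-b\phi_x,x\phi)=b\|\phi\|^2 .
\label{ab}
\end{equation}
In particular $b>0$.

Suppose that $(b_k,\lambda_k,\phi_k)$ are solutions with $\|\phi_k\|=1$, and that the $b_k$ are distinct and bounded. By (\ref{ab}), $\phi_k$ is bounded in $V$. After passing to a subsequence, it converges in $L^2(\Omega)$ to some $\phi\in V$ with $\|\phi\|=1$. By the equation, $\lambda_k\phi_k$ is bounded in $H^{-2}(\Omega)$, so $\lambda_k$ is bounded. Then $\Delta D\phi_k$ is bounded in $L^2(\Omega)$ and $D\phi_k$ is bounded in $V$. Therefore $D\phi_k\to D\phi$ in $L^2(\Omega)$.

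We have $(\Delta D\phi_k,\phi_l)=(\phi_k,\Delta D\phi_l)$ by (\ref{pol}). We also have $(\Delta D\phi_k,D\phi_l)=(D\phi_k,\Delta D\phi_l)$, because $D\phi_k,D\phi_l\in V$. Substituting the equation into these two identities gives
\[
\begin{aligned}
(b_k-b_l)(D\phi_k,\phi_l)&=(\lambda_k-\lambda_l)(\phi_k,\phi_l),\\
(b_k-b_l)(D\phi_k,D\phi_l)&=(\lambda_k-\lambda_l)(D\phi_k,\phi_l).
\end{aligned}
\]
For $k\neq l$ we have $b_k\neq b_l$, so the determinant of this system vanishes:
\[
(D\phi_k,\phi_l)^2=(\phi_k,\phi_l)(D\phi_k,D\phi_l).
\]
Taking $l=k+1\to\infty$, we obtain $(D\phi,\phi)^2=\|\phi\|^2\|D\phi\|^2$. This is the case of equality in the Schwarz inequality, so $D\phi$ is a multiple of $\phi$. The extension of $\phi$ by zero is then an eigenfunction of $D$ in $L^2(\R^2)$, which is impossible.
\end{pf}

\subsection{Controllability and Decay}

Let $S(t)u_0$ be the solution of the linearized problem with $g=0$. By section 5, $S(t)$ is a strongly continuous semigroup on $L^2(\Omega)$. We put $O_Tu_0=\dn S(\cdot)u_0\in L^2(0,T;B_-)$, so that
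\begin{equation}
\|u_0\|^2=\|S(T)u_0\|^2+\|O_Tu_0\|_{L^2(0,T;B_-)}^2 .
\label{loss}
\end{equation}

\begin{lm}\label{obs}
If $b\notin\cC(\Omega)$ and $T>0$, there is $C>0$ such that $\|u_0\|\leq C\|O_Tu_0\|_{L^2(0,T;B_-)}$ for all $u_0\in L^2(\Omega)$.
\end{lm}

\begin{pf}
We follow Rosier \cite{Ro}. Averaging (\ref{loss}) in time gives
\[
\|u_0\|^2\leq T^{-1}\|S(\cdot)u_0\|_{L^2(Q_T)}^2+\|O_Tu_0\|_{L^2(0,T;B_-)}^2 .
\]
The map $u_0\mapsto S(\cdot)u_0$ is bounded into $L^2(0,T;V)\cap H^1(0,T;H^{-2}(\Omega))$, so it is compact into $L^2(Q_T)$ by the Aubin--Lions lemma. Hence, for every $T>0$, the operator $O_T$ has closed range and a finite-dimensional kernel $K_T$. It remains to show that $K_T=\{0\}$.

The spaces $K_t$ decrease with $t$, so $K_{t_1}=K_{t_2}=:K$ for some $T/2\leq t_1<t_2\leq T$. For $0\leq s\leq t_2-t_1$ we have $S(s)K\subset K_{t_2-s}=K$. Thus $K$ is invariant under the semigroup, and solutions starting in $K$ have zero normal derivative for all time. By (\ref{loss}), $S(t)$ acts on $K$ by isometries. If $K\neq\{0\}$, its complexification contains $\phi\neq0$ with $S(t)\phi={\rm e}^{-{\rm i}\lambda t}\phi$ for some $\lambda\in\R$. By (\ref{weak}) and Lemma \ref{rules} (ii), $\phi$ solves (\ref{ev}), contrary to the assumption. So $K_T\subset K=\{0\}$.
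\end{pf}

Let $\Lambda g$ be the value at time $T$ of the solution $u$ of the linearized problem with $u_0=0$. The reflection $x\mapsto-x$ exchanges $\Gamma_+$ and $\Gamma_-$, and it leaves the critical set unchanged. Using the change of variables $(x,t)\mapsto(-x,T-t)$, we therefore obtain, for each $v_T\in L^2(\Omega)$, a function $v\in X_T$ with
\[
Lv=-bv_x,\qquad v(T)=v_T,\qquad\dn v=0\ \mbox{ on }\Gamma_- .
\]
The polarized form of (\ref{en}) with $\psi=1$ gives
\begin{equation}
(\Lambda g,v_T)=\int_0^T\!\!\int_{\Gamma_+}\nu_1g\,\dn v\dd\sigma{\rm d}t .
\label{dual}
\end{equation}
If $b\notin\cC(\Omega)$, Lemma \ref{obs} for the reflected domain shows that $\Lambda^*$ is bounded below. So $\Lambda$ has a bounded right inverse $\Psi$. Lemma \ref{obs} and (\ref{loss}) also show that the norm of $S(T)$ is less than one.

If $b\in\cC(\Omega)$, the real or the imaginary part of ${\rm e}^{-{\rm i}\lambda t}\phi$ is a nonzero solution $v$ of the linearized equation with $\dn v=0$ in $B$. Its norm is constant, and $v(T)$ is orthogonal to the range of $\Lambda$ by (\ref{dual}).

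We return to (\ref{zk}), with $b\notin\cC(\Omega)$. Its solution satisfies
\[
u(T)=S(T)u_0+\Lambda g+W(u_0,g),
\]
where $W$ is the final value of the solution of the linearized problem with zero initial and boundary data and the forcing term $-\frac12(u^2)_x$. We have $W(0,0)=0$. By Theorem \ref{main1} and (\ref{l4}), $W$ has Lipschitz constant at most $Cr$ on the set where $u_0$ and $g$ have norm at most $r\leq1$. Hence
\[
g\mapsto\Psi\big(u_1-S(T)u_0-W(u_0,g)\big)
\]
is a contraction of a small ball of $L^2(0,T;B_+)$ when $u_0$ and $u_1$ are small enough. Its fixed point steers $u_0$ to $u_1$. For $g=0$ and small $u_0$, we get
\[
\|u(1)\|\leq\|S(1)u_0\|+C\|u_0\|^2\leq\theta\|u_0\|
\]
with $\theta<1$. This can be iterated, and $\|u(t)\|$ is nonincreasing by (\ref{mass}). Together with Proposition \ref{disc}, this proves the second theorem.

\begin{Th}\label{main2}
Let $\Omega\subset\R^2$ be any bounded Lipschitz domain and $f=0$. The set $\cC(\Omega)\subset(0,\infty)$ has no finite accumulation point. If $b\notin\cC(\Omega)$, the following hold.

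{\rm (i)} For each $T>0$ there is $\delta>0$ such that, whenever $\|u_0\|,\|u_1\|\leq\delta$, there is $g\in L^2(0,T;B_+)$ for which the solution of {\rm (\ref{zk})} satisfies $u(T)=u_1$.

{\rm (ii)} There are $\delta,\gamma,C>0$ such that the solution with $g=0$ and $\|u_0\|\leq\delta$ satisfies $\|u(t)\|\leq C{\rm e}^{-\gamma t}\|u_0\|$ for all $t\geq0$.

\noindent
For the linearized problem, {\rm (i)} and {\rm (ii)} hold without smallness assumptions if $b\notin\cC(\Omega)$, and both fail if $b\in\cC(\Omega)$.
\end{Th}

\section{The Case of a Disk}

By scaling, $\cC(R\Omega)=R^{-2}\cC(\Omega)$. We may therefore assume that $\Omega$ is the unit disk. We use polar coordinates $(r,\vartheta)$ and write $z=x+{\rm i}y$.

We begin with $\lambda=0$. If $\phi$ solves (\ref{ev}), then $w=\phi_x$ is a Dirichlet eigenfunction of $-\Delta$ with eigenvalue $b$, and its integral over $\Omega$ vanishes. Suppose that $J_m(\sqrt b)\neq0$ for all $m\geq1$. Then $w$ is a nonzero multiple of $J_0(\sqrt b\,r)$, whose integral is $2\pi J_1(\sqrt b)/\sqrt b\neq0$. This is a contradiction.

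Conversely, let $b>0$ and $J_m(\sqrt b)=0$ for some $m\geq1$. The eigenfunction $w=J_m(\sqrt b\,r)\sin m(\vartheta-\frac\pi2)$ is odd in $x$. We extend it by zero and put $\phi(x,y)=\int_{-\infty}^xw(s,y)\dd s$. This function is Lipschitz continuous and vanishes outside the disk, so it solves (\ref{ev}) with $\lambda=0$.

It remains to exclude the other values of $\lambda$. As in \cite{Ro}, we test the equation with complex exponentials.

\begin{pr}
In the unit disk, {\rm (\ref{ev})} has no nonzero solution with $\lambda\neq0$.
\end{pr}

\begin{pf}
Let $\phi$ solve (\ref{ev}). Then $\phi_x\in E$, so $p=\dn\phi_x$ belongs to $L^2(\Gamma)$. For $\xi,\eta\in\mathbf C$ and $s=\xi\eta$, formula (\ref{gn}) and the equation give
\begin{equation}
\int_\Gamma p\,{\rm e}^{\xi z+\eta\bar z}\dd\sigma
=\big\{{\rm i}\lambda+(\xi+\eta)(4s+b)\big\}\int_\Omega\phi\,{\rm e}^{\xi z+\eta\bar z}\dd x{\rm d}y .
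\label{ft}
\end{equation}
If $p=0$, the Fourier transform of $\phi$ vanishes. It is therefore enough to show that the bounded sequence $p_m=\int_\Gamma pz^m\dd\sigma$, $m\in\mathbf Z$, is zero. For $m\geq0$ we set
\[
G_m(s)=\sum_{k=0}^\infty\frac{s^k}{k!\,(m+k)!}.
\]
Then $|G_m(s)|\leq{\rm e}^{|s|}/m!$, and $m!\,G_m(s)\to1$ as $m\to\infty$. We expand the exponential on $\Gamma$, where $\bar z=z^{-1}$. By (\ref{ft}),
\begin{equation}
\sum_{m\geq0}p_m\xi^mG_m(s)+\sum_{m\geq1}p_{-m}\eta^mG_m(s)=0
\quad\mbox{if }\ (\xi+\eta)(4s+b)=-{\rm i}\lambda .
\label{curve}
\end{equation}
This relation is unchanged if we exchange $\xi$ with $\eta$ and $p_m$ with $p_{-m}$.

We first show that only finitely many $p_m$ are nonzero. With $\eta=s/\xi$, the condition in (\ref{curve}) reads
\[
(1+s\xi^{-2})(4s+b)=-{\rm i}\lambda\xi^{-1}.
\]
By the implicit function theorem, it has a solution $s=s(\xi)$ that is holomorphic for $r_0\leq|\xi|\leq\infty$, with $r_0$ large and $s(\infty)=-b/4$. This solution is not constant because $\lambda\neq0$. We write
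\[
G_m(s(\xi))=\sum_{j\geq0}c_{m,j}\xi^{-j}.
\]
Then $c_{m,0}=G_m(-b/4)$, and Cauchy's estimate gives $|c_{m,j}|\leq Cr_0^j/m!$. The series in (\ref{curve}) converge uniformly on $|\xi|=r_0$, and the second contains only negative powers of $\xi$. Taking the coefficient of $\xi^n$ for $n\geq1$, we get
\[
p_nG_n(-b/4)=-\sum_{j\geq1}p_{n+j}c_{n+j,j}.
\]
Hence there is $n_0$ such that, for all $n\geq n_0$,
\[
|p_n|\leq C\sum_{j\geq1}\Big(\frac{r_0}{n}\Big)^j\sup_{m\geq n_0}|p_m|\leq\frac12\sup_{m\geq n_0}|p_m| .
\]
It follows that $p_n=0$ for $n\geq n_0$. By symmetry, $p_{-n}=0$ for large $n$.

Suppose now that $p\neq0$, and let $N$ be the largest $|m|$ with $p_m\neq0$. By symmetry we may assume $p_N\neq0$. The recurrence $G_{m-1}=mG_m+sG_{m+1}$ expresses $G_0,\dots,G_{N-1}$ in terms of $G_N$ and $G_{N+1}$ with coefficients polynomial in $s$. So (\ref{curve}) takes the form
\[
P_1(\xi,\eta)G_N(s)+P_2(\xi,\eta)G_{N+1}(s)=0
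\]
with polynomials $P_1$ and $P_2$. Along the branch constructed above, $P_1=p_N\xi^N+O(|\xi|^{N-1})$, so $P_1$ does not vanish identically there. Near a point where $s'(\xi)\neq0$, we can use $s$ as the variable. Then $\xi$ and $\eta$ are algebraic functions of $s$, being the roots of
\[
Z^2+\frac{{\rm i}\lambda}{4s+b}Z+s=0 .
\]
Consequently the nonzero meromorphic function $H=G_N/G_{N+1}$ is algebraic. By the identity theorem, $P(s,H(s))=0$ throughout $\mathbf C$ for some nonzero polynomial $P$. After dividing by a power of the second variable, we may assume $P(s,0)\not\equiv0$. Thus $H$ has only finitely many zeros.

However, $G_m(-\rho^2/4)=(2/\rho)^mJ_m(\rho)$, and $J_N$ has infinitely many positive zeros, none of which is a zero of $J_{N+1}$. This contradiction shows that $p=0$.
\end{pf}

This determines the critical set of every disk.

\begin{Th}\label{main3}
Let $\Omega$ be a disk of radius $R$, and let $j_{m,k}$ be the $k$-th positive zero of $J_m$. Then
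\[
\cC(\Omega)=\big\{\,j_{m,k}^2/R^2;\ m\geq1,\ k\geq1\,\big\}.
\]
In particular, for $b=1$ the linearized problem is exactly controllable, and exponentially stable, if and only if $R$ is not a zero of any of $J_1,J_2,J_3,\dots$
\end{Th}

\end{document}
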